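\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Yo}{Y^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quantum vertex algebras generated by\\ formal vertex operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of H. Li, quasi compatible sets of formal vertex operators
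generate nonlocal vertex algebras. We prove that injective vertex operators
with scalar exchange relations generate quantum vertex algebras, whether or
not these are nondegenerate. For a quantum affine algebra with complex
parameter $q$, this applies to every restricted module on which the central
element is a scalar $\gamma\ne\pm1$, to every irreducible restricted module,
and, if $q$ is not a root of unity, to every highest weight module. For
irreducible graded modules we prove nondegeneracy unless $q$ is a root of
unity of even order, where it can fail. We also settle Li's conjecture on the
Frenkel--Jing module.
\end{abstract}

\section{Introduction}

Frenkel and Jing \cite{FJ} asked for quantum vertex algebras that are related
to quantum affine algebras as vertex algebras are related to affine Lie
algebras. Li's approach \cite{L1} is to let the currents generate the algebra.
For a vector space $W$, put $\E(W)=\Hom(W,W((x)))$. The main theorem of
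\cite{L1} attaches to each quasi compatible subset $U$ of $\E(W)$ a nonlocal
vertex algebra $\gen U$, for which $W$ is a quasi module. Its principal
application is to the set $U_W$ of Drinfeld currents on a restricted
$U_q(\hat\g)$-module $W$, with $q$ a complex number. This gives a nonlocal
vertex algebra $V_W=\gen{U_W}$.

The conclusion was later strengthened in two ways. The space $\C((x))V_W$ is a
weak quantum vertex $\C((t))$-algebra \cite{L4}. If operator products are
expanded at $x_1=xe^z$ instead of $x_1=x+z$, one obtains a weak quantum vertex
algebra $V_W^e$, for which $W$ is a $\phi$-coordinated quasi module \cite{L6}.
Here ``weak'' means that no quantum Yang--Baxter operator is supplied. To
supply one, for instance by proving nondegeneracy in the sense of Etingof and
Kazhdan \cite{EK}, is the problem left open in \cite{L4,L5,L6}.

Subsequent work has treated other settings. Over $\C[[\hbar]]$, quantum vertex
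algebras were attached to quantum affine algebras by Kong \cite{K1} and by
Jing, Kong, Li and Tan \cite{JKLT2}. For Lusztig's form at a root of unity and
an integer level, Kong \cite{K2} constructed a quantum vertex algebra by
generators and relations. To our knowledge, the problem for the algebras
generated on a given module, with a general complex $q$, has remained open.

We prove that {\em $V_W^e$ is a quantum vertex algebra for every restricted
module $W$ on which the central element is a scalar $\gamma\ne\pm1$}. The Lie
algebra $\g$ may be of any finite type and $q$ may be a root of unity. For
$\gamma=\pm1$ the same holds for all irreducible restricted modules and, if
$q$ is not a root of unity, for all highest weight modules
(Theorem \ref{taffine}). If $W$ is irreducible and graded, and $q$ is not a
root of unity of even order, then $V_W^e$ and $\C((x))V_W$ are moreover
nondegenerate. This condition on $q$ is sharp (Theorem \ref{taffinend}), so
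the existence theorem cannot be obtained from nondegeneracy alone.

These are applications of general results. Theorem \ref{tmain} replaces
nondegeneracy by a condition on each member of a generating family of
subspaces. For fields with scalar exchange relations, it suffices that each
field be injective as a map $W\to W((x))$ (Theorem \ref{tdiag}). Some
hypothesis is needed: Example \ref{ecounter} is a weak quantum vertex algebra
that admits no quantum vertex algebra structure.

At the end of Section 4 of \cite{L1} it is conjectured that, for the level one
module $W$ of \cite{FJ}, the adjoint $V_W$-module is irreducible and $W$ is an
$S$-quasi module for a unique quantum Yang--Baxter operator $S(x_1,x_2)$. We
show that $S(x_1,x_2)$ exists, that it is unique only modulo the
$\C(x)$-linear relations in $V_W$, and that the adjoint module is reducible
(Theorem \ref{tconj}). A substitute for irreducibility is true. After the
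Cartan currents are inverted, the level one algebra has no nontrivial
two-sided ideals, and it has an explicit basis (Theorem \ref{tone}).

We do not treat reducible modules with $\gamma=\pm1$ that contain a
one-dimensional submodule, or those with $\gamma=\pm1$,
$\g=\mathfrak{sl}_2$ and $q^4=1$. We give a basis only at level one.

Several tools are borrowed. The product formula (\ref{efused}) and the use of
injectivity to derive the Yang--Baxter equation go back to \cite{EK}. Lemma
\ref{lfusion} is an explicit form of Li's argument that $S$-locality passes to
generated subalgebras \cite{L2,L4}. The operators $\Phi_c$ below are
pseudo-endomorphisms in the sense of \cite{L3}. Density arguments like the one
in Section 4 occur in \cite{DM,L2}. Algebras related to that of Theorem
\ref{tone} appear in \cite{B,JKLT1,Ko,M}.

The sections are arranged as follows. Section 2 contains the general
construction of the Yang--Baxter operator. In Section 3 it is applied to
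subsets of $\E(W)$. Section 4 is devoted to nondegeneracy, and Section 5 to
quantum affine algebras.

\section{Constructing quantum vertex algebras from generating subspaces}

In this section we extend exchange relations among generators of a nonlocal
vertex algebra to a quantum Yang--Baxter operator on the whole algebra.

We use the formal calculus of \cite{L1} and the numbering of its arXiv
version. A space $M((x_1))\cdots((x_n))$ is a vector space over the field
$\C((x_1))\cdots((x_n))$, so nonzero scalar series may be cancelled in it.

Let $V$ be a nonlocal vertex algebra and put $\D v=v_{-2}\vac$. Besides weak
associativity we use the identities $Y(v,x)\vac=e^{x\D}v$ and
$e^{x\D}Y(v,z)e^{-x\D}=Y(v,z+x)$. Define $\C((x))$-linear maps
$V\ot V\ot\C((x))\to V((x))$ by
\[
Y(x)(u\ot v)=Y(u,x)v,\qquad \Yo(x)(u\ot v)=e^{x\D}Y(v,-x)u .
\]
Let $\F$ be either $\C((x))$ or its subfield $\C(e^x)$. For $f\in\F$, we read
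$f(x+z)$ as the Taylor expansion in $\F[[z]]$.

\begin{de}
An {\em exchange map} for a pair $(A,B)$ of subspaces of $V$ is a linear map
$S(x):A\ot B\to A\ot B\ot\F$ such that $\Yo(x)=Y(x)S(x)$ on $A\ot B$.
\end{de}

Write $S(x)(a\ot b)=\sum_i a_i\ot b_i\ot f_i(x)$. By
\cite[Corollary 5.3]{L1}, the condition is equivalent to
\begin{equation}\label{eloc}
Y(b,x_2)Y(a,x_1)\sim\sum_i f_i(x_1-x_2)Y(a_i,x_1)Y(b_i,x_2),
\end{equation}
where $\sim$ means equality after multiplication by a power of $x_1-x_2$. Thus
$V$ is a weak quantum vertex algebra exactly when $(V,V)$ has an exchange map
over $\C((x))$.

\begin{de}
A {\em quantum vertex algebra} is a nonlocal vertex algebra $V$ with an
exchange map $S(x)$ for $(V,V)$ such that
\begin{gather}
S_{21}(-x)S(x)=1,\label{eunit}\\
S_{12}(z)S_{13}(x+z)S_{23}(x)=S_{23}(x)S_{13}(x+z)S_{12}(z),\label{eybe}\\
S(x)(\vac\ot v)=\vac\ot v,\qquad
S(x)(e^{z\D}\ot1)=(e^{z\D}\ot 1)S(x+z),\label{eshift}\\
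S(x)(Y(z)\ot1)=(Y(z)\ot1)S_{23}(x)S_{13}(x+z).\label{ehex}
\end{gather}
\end{de}

Only (\ref{eunit}) and (\ref{eybe}) are required in \cite{L1}. The other
conditions, modelled on \cite{EK}, are customary in later work. From
(\ref{eunit}) and (\ref{ehex}) one gets
\begin{equation}\label{ehex2}
S(x)(1\ot Y(z))=(1\ot Y(z))S_{12}(x-z)S_{13}(x).
\end{equation}

\begin{lem}\label{lfusion}
Let $A,B,C$ be subspaces of $V$. Each of the following identities holds on
$A\ot B\ot C$ whenever the exchange maps occurring in it are given:
\begin{align}
\Yo(x)(1\ot Y(z))&=Y(x)(1\ot Y(z))S_{12}(x-z)S_{13}(x),\label{efa}\\
\Yo(x)(Y(z)\ot1)&=Y(x)(Y(z)\ot1)S_{23}(x)S_{13}(x+z).\label{efb}
\end{align}
\end{lem}

\begin{proof}
Write $S(x)(a\ot c)=\sum a'\ot c'\ot f(x)$. After multiplication by a power of
$x-z$, weak associativity gives
\[
e^{x\D}Y(Y(b,z)c,-x)a\sim Y(b,z)e^{x\D}Y(c,-x)a=\sum f(x)Y(b,z)Y(a',x)c'.
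\]
Applying (\ref{eloc}) to $a'$ and $b$, we reach the right side of (\ref{efa}).
After multiplication by a power of $x+z$, (\ref{eloc}) gives
\[
e^{x\D}Y(c,-x)Y(a,z)b\sim\sum f(z+x)Y(a',z+x)\Yo(x)(b\ot c').
\]
Replacing $\Yo(x)$ by $Y(x)S(x)$ and using weak associativity, we reach the
right side of (\ref{efb}). Both sides of each identity take values in
$V((x))((z))$, so the extra factors cancel.
\end{proof}

Let $\U$ be a family of subspaces that together generate $V$. For
$A_1,\dots,A_r\in\U$ and $n_1,\dots,n_r\in\Z$, we call
\[
\mathrm{span}\{a^1_{m_1}\cdots a^r_{m_r}\vac\mid a^i\in A_i,\ m_i\ge n_i\}
\]
a {\em standard subspace}. These subspaces span $V$. If the $A_i$ are
finite-dimensional, only finitely many tuples $(m_1,\dots,m_r)$ contribute, so
the standard subspace is finite-dimensional.

\begin{thm}\label{tmain}
Let $V$ be a nonlocal vertex algebra generated by a family $\U$ of subspaces.
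Assume that
\begin{enumerate}
\item[(i)] every pair of members of $\U$ has an exchange map;
\item[(ii)] for every $A\in\U$, the map $Y(x)$ is injective on
$A\ot V\ot\C((x))$ and on $V\ot A\ot\C((x))$.
\end{enumerate}
Then these exchange maps extend uniquely to a map
$S(x):V\ot V\to V\ot V\ot\F$ that makes $V$ a quantum vertex algebra. If all
members of $\U$ are finite-dimensional, the second injectivity in (ii) follows
from (i) and the first.
\end{thm}

\begin{proof}
Throughout, $A,B,C,A_i,B_j$ are members of $\U$.

{\em Step 1: one argument is a generator.}
Lemma \ref{lfusion} and induction on $r$ show that $(A,E)$ and $(E,A)$ have
exchange maps for every standard subspace $E$. The same then holds for any sum
$E$ of standard subspaces, including $V$.

Suppose that $A$ and $E$ are finite-dimensional. By the first injectivity,
$\Yo(x)=Y(x)S(x)$ is injective on $E\ot A\ot\C((x))$. Hence $S(x)$ is
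bijective on this space, and $Y(x)$ is injective on it. This proves the last
assertion.

By (ii), the exchange maps for $(A,V)$ and $(V,B)$ are unique. They therefore
extend the one for $(A,B)$, and they fix $A\ot\vac$ and $\vac\ot B$
respectively. By Lemma \ref{lfusion} and (ii), they satisfy (\ref{ehex2}) on
$A\ot V\ot V$ and (\ref{ehex}) on $V\ot V\ot B$.

{\em Step 2: definition on $V\ot V$.}
On $A_1\ot\cdots\ot A_r$ put
\[
Z(\mathbf y)(a^1\ot\cdots\ot a^r)=Y(a^1,y_1)\cdots Y(a^r,y_r)\vac,
\]
and define $Z(\mathbf z)$ on $B_1\ot\cdots\ot B_s$ likewise. The axioms force
\begin{equation}\label{efused}
S(x)\bigl(Z(\mathbf y)\ot Z(\mathbf z)\bigr)
=\bigl(Z(\mathbf y)\ot Z(\mathbf z)\bigr)\prod_{i,j}S_{A_iB_j}(x+y_i-z_j).
\end{equation}
In this product $i$ decreases from left to right for fixed $j$, and $j$
increases for fixed $i$. Factors with no common index commute. This proves
uniqueness.

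By Step 1, the right side of (\ref{efused}) equals each of
\begin{gather}
(1\ot Z(\mathbf z))\,S_{VB_1}(x-z_1)\cdots S_{VB_s}(x-z_s)\,(Z(\mathbf y)\ot1),
\label{eI}\\
(Z(\mathbf y)\ot1)\,S_{A_rV}(x+y_r)\cdots S_{A_1V}(x+y_1)\,(1\ot Z(\mathbf z)).
\label{eII}
\end{gather}
Its coefficients in $\mathbf y,\mathbf z$ define a bilinear map, with values
in $V\ot V\ot\F$, on formal linear combinations of words
$a^1_{m_1}\cdots a^r_{m_r}\vac$. By (\ref{eI}) this map vanishes if its first
argument is zero in $V$. By (\ref{eII}) it vanishes if its second argument is
zero in $V$. So (\ref{efused}) defines $S(x)$ on $V\ot V$.

By (\ref{eII}), $S(x)$ extends the exchange map for $(A,V)$, fixes
$\vac\ot V$, and satisfies (\ref{ehex}) on $A\ot V\ot V$. Let $V_r$ be the
span of the words of length $r$. By (\ref{efb}) and induction, $S(x)$ is an
exchange map for $(V_r,V)$ for all $r$, hence for $(V,V)$.

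{\em Step 3: (\ref{ehex}) and (\ref{eshift}).}
Assume (\ref{ehex}) on $V_r\ot V\ot V$; for $r=0$ it is clear. Put
$\Pi=S_{34}(x)S_{24}(x+z)S_{14}(x+y+z)$. On each vector of
$A\ot V_r\ot V\ot V$, after multiplication by a power of $y+z$, we have
\begin{align*}
S(x)\bigl(Y(z)(Y(y)\ot1)\ot1\bigr)
&\sim S(x)\bigl(Y(y+z)(1\ot Y(z))\ot1\bigr)\\
&=\bigl(Y(y+z)(1\ot Y(z))\ot1\bigr)\Pi\\
&\sim\bigl(Y(z)(Y(y)\ot1)\ot1\bigr)\Pi\\
&=(Y(z)\ot1)S_{23}(x)S_{13}(x+z)(Y(y)\ot1\ot1).
\end{align*}
The two ends lie in $(V\ot V\ot\F)((z))((y))$, so they are equal. This is
(\ref{ehex}) on $V_{r+1}\ot V\ot V$. Thus (\ref{ehex}) holds everywhere.
Applying it to $u\ot\vac\ot v$ gives (\ref{eshift}).

{\em Step 4: (\ref{eunit}) and (\ref{eybe}).}
We have $\Yo(x)=e^{x\D}Y(-x)\sigma$, where $\sigma$ is the flip. Hence
\[
Y(x)=\Yo(x)S_{21}(-x)=Y(x)S(x)S_{21}(-x).
\]
By (ii), $S(x)S_{21}(-x)=1$ on every $B\ot A$, which is (\ref{eunit}) on
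$A\ot B$. The same formula for $\Yo$, with (\ref{eshift}) and (\ref{ehex}),
gives
\[
(\Yo(z)\ot1)S_{13}(x+z)S_{23}(x)=S(x)(\Yo(z)\ot1).
\]
Substitute $\Yo(z)=Y(z)S(z)$ and use (\ref{ehex}) on the right. The two sides
of (\ref{eybe}) then agree after $Y(z)\ot1$ is applied. Taking coefficients of
powers of $x$ and using (ii), we get (\ref{eybe}) on $A\ot B\ot C$.

Finally, the products in (\ref{efused}) inherit both identities. For
(\ref{eunit}) the factors cancel in pairs. For (\ref{eybe}) one adds a tensor
factor at a time. With spectral parameters omitted, the step in the first slot
is
\begin{align*}
(S_{A_2B}S_{A_1B})(S_{A_2C}S_{A_1C})S_{BC}
&=S_{A_2B}S_{A_2C}S_{BC}S_{A_1C}S_{A_1B}\\
&=S_{BC}(S_{A_2C}S_{A_1C})(S_{A_2B}S_{A_1B}),
\end{align*}
and the other two slots are treated in the same way. By (\ref{efused}), both
identities hold on $V$.
\end{proof}

The case $\U=\{V\}$ recovers \cite[Corollary 5.13]{L1}, on nondegenerate weak
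quantum vertex algebras. Condition (ii) cannot be omitted.

\begin{example}\label{ecounter}
Let $H=\C e_1\oplus\C e_2$. Let $R$ be the involution of $H\ot H$ that negates
$e_1\ot e_1$ and fixes the other $e_i\ot e_j$. It violates the braid relation,
because $R_{12}R_{23}R_{12}=R_{23}\ne R_{12}=R_{23}R_{12}R_{23}$.
Equivalently, $R\sigma$ violates the Yang--Baxter equation.

Put $H_1=H[t]$, so that $H_1\ot H_1=(H\ot H)[t_1,t_2]$. Let $\tau$ act on this
space by applying $R$ and interchanging $t_1,t_2$, and let $H_2$ be its fixed
space. Make $V=\C\vac\oplus H_1\oplus H_2$ a graded associative algebra with
product $1+\tau:H_1\ot H_1\to H_2$. It has a derivation $\D$ acting as $t$ on
$H_1$ and as $t_1+t_2$ on $H_2$. So $Y(u,x)v=(e^{x\D}u)v$ makes $V$ a nonlocal
vertex algebra.

Let $N$ be the part of $V\ot V$ of degree at least $3$. An exchange map for
$(V,V)$ is given by the $\C[t_1,t_2]$-linear extension of $R\sigma$ on
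$H_1\ot H_1$ and by the identity on $\vac\ot V+V\ot\vac+N$. Thus $V$ is a weak
quantum vertex algebra.

The series $1,e^{xt_1},e^{xt_2},e^{x(t_1+t_2)}$ are linearly independent over
$\C((x))[t_1,t_2]$. Hence $Y(x)$ is injective in degrees at most $2$, and its
kernel is $N\ot\C((x))$. Since $\Yo(x)$ kills $N$, every exchange map
preserves this kernel and agrees with $R\sigma$ on $H_1\ot H_1$ modulo it.
Every exchange map therefore induces $R\sigma$ on the tensor square of
$(H_1\oplus H_2)/H_2$, and none satisfies (\ref{eybe}). So $V$ is not a
quantum vertex algebra, even in the sense of \cite{L1}.
\end{example}

\section{Subsets of $\E(W)$ of diagonal type}

In this section we verify the hypotheses of Theorem \ref{tmain} for algebras
generated by fields with scalar exchange relations.

Put $\E^{(n)}(W)=\Hom(W,W((x_1,\dots,x_n)))$. A subset $U$ of $\E(W)$ is quasi
compatible if each product $a_1(x_1)\cdots a_n(x_n)$ of its members lies in
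$\E^{(n)}(W)$ after multiplication by $\prod_{i<j}p(x_i,x_j)$, for some
nonzero polynomial $p$. Let $\phi(x,z)$ be $x+z$ or $xe^z$. If $p\ne0$ and
$p(x_1,x_2)u(x_1)v(x_2)\in\E^{(2)}(W)$, one sets
\[
Y^\phi_\E(u,z)v=p(\phi(x,z),x)^{-1}
\bigl(p(x_1,x)u(x_1)v(x)\bigr)\big|_{x_1=\phi(x,z)}\in\E(W)((z)).
\]
The substitution $x_1=\phi(x_2,z)$ is injective on $\E^{(2)}(W)$
\cite[Lemma 2.7]{L6}. Under $Y^\phi_\E$, a quasi compatible set $U$ generates
a nonlocal vertex algebra with vacuum $1_W$. This algebra is again quasi
compatible, $W$ is a $\phi$-coordinated quasi module for it, and
$e^{z\D}v(x)=v(\phi(x,z))$; see \cite[Theorem 2.20]{L1} and
\cite[Theorem 4.8]{L6}. We write $(\gen U,Y_\E)$ for $\phi=x+z$ and
$(\gen U_e,Y^e_\E)$ for $\phi=xe^z$. Since
$Y_\E(u,z)v=Y_\E^e(u,\log(1+z/x))v$ and
$Y^\phi_\E(fu,z)gv=f(\phi(x,z))g(x)Y^\phi_\E(u,z)v$ for $f,g\in\C((x))$, we
have
\begin{equation}\label{espan}
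\C[x^{\pm1}]\gen U=\C[x^{\pm1}]\gen U_e .
\end{equation}

\begin{de}
A subset $U$ of $\E(W)$ is of {\em trigonometric diagonal type} if for all
$a,b\in U$ there are nonzero $P,Q\in\C[s]$ with
\begin{equation}\label{ediag}
P(x_1/x_2)\,b(x_2)a(x_1)=Q(x_1/x_2)\,a(x_1)b(x_2).
\end{equation}
It is of {\em rational diagonal type} if this holds with nonzero
$P,Q\in\C[[s]]$ evaluated at $x_1-x_2$. We call the $g_{a,b}=Q/P$ the
{\em structure functions}.
\end{de}

Such a set is pseudo-local, hence quasi compatible \cite[Lemma 3.2]{L1}. We
view $W$ as a module for the algebra generated by the coefficients of the
members of $U$. By (\ref{ediag}) and cancellation, {\em the kernel of
$a(x):W\to W((x))$ is a submodule for each $a\in U$}.

\begin{lem}\label{lfree}
Let $M$ be a vector space and let $c(x):M\to M((x))$ be an injective linear
map. Suppose that $P\,c(x_1)c(x_2)=Q\,c(x_2)c(x_1)$ with
$P,Q\in\C((x_1,x_2))$ and $P\ne0$. Then the map $M\ot\C((x))\to M((x))$,
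$w\ot f\mapsto f(x)c(x)w$, is injective.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n$ be linearly independent over $\C$. Let $K$ be the set of
$(w_1,\dots,w_n)\in M^n$ with $\sum_kf_k(x)c(x)w_k=0$. For such a tuple,
\[
P\sum_kf_k(x_1)c(x_1)c(x_2)w_k=Q\,c(x_2)\sum_kf_k(x_1)c(x_1)w_k=0.
\]
Cancelling $P$, we see that $K$ is stable under the coefficients of $c(x)$.
Consequently
\[
\sum_kf_k(x_j)\,c(x_1)\cdots c(x_n)w_k=0\qquad(j=1,\dots,n).
\]
As $\det(f_k(x_j))\ne0$, we get $c(x_1)\cdots c(x_n)w_k=0$ for each $k$. The
injectivity of $c(x)$, used $n$ times, gives $w_k=0$.
\end{proof}

Between expressions with rational coefficients, $\approx$ will mean equality
after multiplication by some nonzero polynomial that clears the denominators.

\begin{thm}\label{tdiag}
Let $U\subset\E(W)$ be of rational, respectively trigonometric, diagonal type.
Assume that every nonzero member of $U$ is injective, as is the case if $W$ is
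irreducible. Then $V=\gen U$, respectively $V=\gen U_e$, has a unique quantum
vertex algebra structure such that $S(x)$ multiplies $a\ot b$ by $g_{a,b}(x)$,
respectively $g_{a,b}(e^x)$, for $a,b\in U$.

In the trigonometric case, for all $u,v\in V$ we have
$S(x)(u\ot v)=\sum_iu_i\ot v_i\ot f_i(e^x)$ with $f_i\in\C(s)$, and on $W$
\begin{equation}\label{eW}
v(x_2)u(x_1)\approx\sum_if_i(x_1/x_2)u_i(x_1)v_i(x_2).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $p(x_1,x_2)v(x_2)u(x_1)\in\E^{(2)}(W)$. Replacing $x$ by
$\phi(x,z)$ in the definition of $Y^\phi_\E(v,-z)u$ gives
\begin{equation}\label{eop}
p(\phi(x,z),x)\,\Yo(z)(u\ot v)=\bigl(p(x_1,x)v(x)u(x_1)\bigr)\big|_{x_1=\phi(x,z)}.
\end{equation}
So (\ref{ediag}) shows that the stated scalars are exchange maps for the lines
$\C a$, $0\ne a\in U$.

Let $0\ne a\in U$ and $v\in V$ with $Y^\phi_\E(a,z)v=0$. The substitution is
injective, so $a(x_1)v(x_2)=0$ on $W$, and hence $v=0$. By (\ref{eloc}), Lemma
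\ref{lfree} applies to the field $Y^\phi_\E(a,z)$ on $V$. This is the first
injectivity in Theorem \ref{tmain}(ii). That theorem now applies, with
$\F=\C(e^x)$ in the trigonometric case.

For (\ref{eW}), multiply by a nonzero polynomial that puts all terms in
$\E^{(2)}(W)$; one exists by (\ref{espan}). By (\ref{eop}) and
$\Yo(z)=Y(z)S(z)$, the two sides agree at $x_1=x_2e^z$. Hence they agree.
\end{proof}

In the trigonometric case, for $0\ne c\in U$ define
$\Phi_c(s):V\to V\ot\C(s)$ by $S(x)(c\ot v)=c\ot\Phi_c(e^x)v$. From
(\ref{ehex2}) and (\ref{eW}) we get, for $b\in U$ and $v\in V$,
\begin{gather}
\Phi_c(s)1_W=1_W,\qquad
\Phi_c(s)Y^e_\E(b,z)=g_{c,b}(se^{-z})Y^e_\E(b,z)\Phi_c(s),\label{ePhi}\\
v(x)c(y)\approx c(y)\,(\Phi_c(y/x)v)(x).\label{emove}
\end{gather}
By (\ref{ePhi}), any two operators $\Phi_c(s)$ and $\Phi_{c'}(s')$ commute.

\section{Nondegeneracy}

In this section we deduce nondegeneracy from the irreducibility of $W$. The
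criteria of \cite{L2,L4} that use irreducibility require it of the adjoint
module, which is reducible for quantum affine algebras (Theorem \ref{tconj}).

A nonlocal vertex algebra with basis $\{u_i\}$ is {\em nondegenerate} if, for
every $n$, the series
\begin{equation}\label{eZn}
Y(u_{i_1},z_1)\cdots Y(u_{i_n},z_n)\vac
\end{equation}
are linearly independent over $\C((z_1))\cdots((z_n))$. For a nonlocal vertex
$\C((t))$-algebra one takes a $\C((t))$-basis and asks for independence over a
certain subring of $\C((t))((z_1))\cdots((z_n))$. For $U$ of trigonometric
diagonal type, $\C((x))\gen U$ is a weak quantum vertex $\C((t))$-algebra with
$t$ acting as $x$. If it is nondegenerate, it is a quantum vertex
$\C((t))$-algebra \cite{L4,L5}.

Let $W=\bigoplus_{m\in\Z}W_m$ be graded. Call $u(x)\in\E(W)$ {\em homogeneous}
if its coefficient of $x^n$ has degree $n$ for all $n$. Equivalently,
$\theta^du(x)\theta^{-d}=u(\theta x)$ for all $\theta\in\C^\times$, where $d$
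is the grading operator. This property is preserved by $Y^e_\E$. A comparison
of degrees shows that {\em homogeneous fields that are linearly independent
over $\C$ are linearly independent over $\C((x))$}.

\begin{thm}\label{tnd}
Let $W$ be graded of countable dimension. Let $U$ be a set of homogeneous
fields, of trigonometric diagonal type, under which $W$ is irreducible. Assume
that the structure functions lie in a subgroup $G$ of $\C(s)^\times$ whose
members are regular at $s=0$, and that $G\cap\C^\times=\{1\}$. Then $\gen U_e$
and $\C((x))\gen U$ are nondegenerate. Moreover, for a basis $\{u_i\}$ of
$\gen U_e$, the products $u_i(x_1)u_j(x_2)$ are linearly independent over
$\C((x_1))((x_2))$.
\end{thm}

\begin{proof}
We may assume that $0\notin U$. Theorem \ref{tdiag} applies. Let $E$ be a
finite sum of standard subspaces of $\gen U_e$, and put $F=\C(x_1,x_2)$. Let
$N$ be the kernel of
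\[
\pi:E\ot E\ot F\to\Hom(W,W((x_1))((x_2))),\qquad
u\ot v\ot f\mapsto\iota_{x_1,x_2}(f)u(x_1)v(x_2).
\]
In Steps 1--3 we show that $N=0$. Suppose that $N\ne0$.

{\em Step 1: $N$ is stable under
$T_c(y)=\Phi_c(y/x_1)\ot\Phi_c(y/x_2)$ for $c\in U$.}
Let $\xi\in N$ have polynomial coefficients. In $\pi(\xi)c(y)=0$, move $c(y)$
to the left by (\ref{emove}). We find a nonzero polynomial $p(y,x_1,x_2)$ such
that $p\,T_c(y)\xi=\sum_ky^k\xi_k$ has polynomial coefficients and
$\sum_ky^kc(y)\pi(\xi_k)=0$. By Lemma \ref{lfree}, each $\xi_k$ lies in $N$.
So $T_c(y)N\subset N\ot_FF(y)$. We may specialize $y$ to any nonzero complex
number, since $T_c(y)$ has no pole there.

{\em Step 2: separation of the two factors.}
On a standard subspace built from $b^1,\dots,b^r\in U$, (\ref{ePhi}) gives
\[
\Phi_c(s)=\chi_c(s)(1+\nu_c(s)),\qquad \chi_c=g_{c,b^1}\cdots g_{c,b^r}\in G.
\]
Here $\nu_c(s)$ raises the sum of the mode indices, so it is nilpotent. Its
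matrix entries are linear combinations of the Taylor coefficients of positive
degree of $\prod_jg_{c,b^j}(se^{-z_j})/g_{c,b^j}(s)$. These rational functions
vanish at $s=0$ and are finite at $s=\infty$. Thus $E=\bigoplus_\chi E_\chi$
is a sum of generalized eigenspaces, indexed by families
$\chi=(\chi_c)_{c\in U}$ in $G$.

The operators $T_c(y)$, with $c\in U$ and $y\in\C^\times$, commute and have
their eigenvalues in $F$. So they have a common eigenvector $0\ne\xi\in N$.
Their eigenvalues on $E_\chi\ot E_{\chi'}\ot F$ are
$\chi_c(y/x_1)\chi'_c(y/x_2)$. These determine $\chi_c$ and $\chi'_c$ up to
constant factors, hence exactly, as $G\cap\C^\times=\{1\}$. So $\xi$ lies in a
single such component, and identically in $y$
\[
\bigl((1+\nu_c(y/x_1))\ot1\bigr)\xi=\bigl(1\ot(1+\nu_c(y/x_2))^{-1}\bigr)\xi .
\]
Both sides are rational functions of $y$ over $F$, finite at $\infty$. The
poles of the left side lie in $\C^\times x_1$. Since $\nu_c$ is nilpotent,
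those of the right side lie in $\C^\times x_2$. These sets are disjoint, so
both sides equal their value $\xi$ at $y=0$. Putting $y=sx_1$, we obtain
\[
\xi\in E^0\ot E\ot F,\qquad
E^0=\{a\in E\mid\Phi_c(s)a=\chi_c(s)a\text{ for all }c\in U\}.
\]

{\em Step 3: insertion of an arbitrary operator.}
After clearing denominators, write $\xi=\sum a_i\ot b_j\ot f_{ij}$, with bases
$\{a_i\}$ of $E^0$ and $\{b_j\}$ of $E$ and with polynomials $f_{ij}$.
Consider the space of $T\in\End\,W$ such that
\begin{equation}\label{eT}
\sum_{i,j}f_{ij}(x_1,x_2)\,a_i(x_1)\,T\,b_j(x_2)=0.
\end{equation}
It contains $1_W$. By (\ref{emove}) we have
$a_i(x_1)c(y)\approx\chi_c(y/x_1)c(y)a_i(x_1)$, with a factor independent of
$i$. So, after cancellation, (\ref{eT}) for $T$ implies (\ref{eT}) for
$c(y)T$. Hence (\ref{eT}) holds on the algebra generated by the coefficients
of $U$.

As $W$ is irreducible of countable dimension, the commutant of this algebra is
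$\C$. By Jacobson's theorem the algebra is dense in $\End\,W$. If we apply
(\ref{eT}) to a vector and extract a power of $x_2$, then $T$ is evaluated on
finitely many vectors only. So (\ref{eT}) holds for all $T\in\End\,W$.

Taking $T$ of rank one, we get
$\sum_{i,j}f_{ij}\,w^*(b_j(x_2)w)\,a_i(x_1)=0$ for all $w\in W$ and
$w^*\in W^*$. The $a_i(x_1)$ are independent over $\C((x_1))$, so
$\sum_jf_{ij}b_j(x_2)=0$ for each $i$. The $b_j(x_2)$ are independent over
$\C((x_2))$, so all $f_{ij}$ vanish. This contradiction proves that $N=0$.

{\em Step 4: extension of scalars.}
Let $w\in W_m$ and $w^*\in W_n^*$. The series $w^*(u_i(x_1)u_j(x_2)w)$ is
homogeneous in $x_1,x_2$, and its product with some nonzero polynomial lies in
$\C((x_1,x_2))$. So it is the expansion of an element $r_{ij}$ of $F$, and
\[
w^*\bigl((Y^\phi_\E(u_i,z)u_j)w\bigr)=r_{ij}(\phi(x,z),x).
\]
Since $N=0$ for every $E$, the equations $\sum f_{ij}r_{ij}=0$, taken for all
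$w$ and $w^*$, have no nonzero finitely supported solution in $F$. Hence they
have none in any extension field of $F$. The embedding $\iota_{x_1,x_2}$ gives
the last assertion of the theorem. The embedding $r\mapsto r(\phi(x,z),x)$
shows that, for either $\phi$, the series $Y^\phi_\E(u_i,z)u_j$ are
independent over $\C((x))((z))$.

{\em Step 5: longer products.}
Let $(M,k)$ be $(\gen U_e,\C)$ or $(\C((x))\gen U,\C((x)))$. By (\ref{espan})
and homogeneity, $\{u_i\}$ is a $k$-basis of $M$. The operators $Y(u_i,z)$ on
$M$ are $k$-linear. A relation among the series (\ref{eZn}) over
$k((z_1))\cdots((z_n))$ can be written as $\sum_iY(u_i,z_1)H_i=0$, where
\[
H_i\in\bigl(M\ot_kk((z_1))\bigr)((z_2))\cdots((z_n)).
\]
Step 4, applied to each coefficient in $z_2,\dots,z_n$, gives $H_i=0$. The
coefficients of the powers of $z_1$ in $H_i=0$ are relations among products of
length $n-1$. By induction on $n$, the original relation is trivial.
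\end{proof}

\section{Quantum vertex algebras associated to quantum affine algebras}

In this section we apply the preceding results to Drinfeld currents, and then
turn to the conjecture of \cite{L1}.

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan matrix
$(a_{ij})$. Choose coprime positive integers $d_i$ such that
$m_{ij}=d_ia_{ij}$ is symmetric. Let $q\in\C^\times$, put $q_i=q^{d_i}$, and
assume $q_i^2\ne1$ for all $i$. Set
\[
g_{ij}(s)=\frac{q^{m_{ij}}s-1}{s-q^{m_{ij}}},\qquad\text{so that}\quad
g_{ij}(s)g_{ij}(1/s)=1.
\]
The algebra $U_q(\hat\g)$ (see \cite{Dr,FJ}) is generated by central elements
$\gamma^{\pm1/2}$ and the coefficients of
\[
X_i^\pm(z)=\sum_{k\in\Z}X^\pm_{ik}z^{-k},\qquad
\varphi_i(z)=\sum_{k\le0}\varphi_{ik}z^{-k},\qquad
\psi_i(z)=\sum_{k\ge0}\psi_{ik}z^{-k}.
\]
The $\varphi_{ik}$ commute with each other, as do the $\psi_{ik}$, and
$\varphi_{i0}=\psi_{i0}^{-1}$. With $g_{ij}(s)^{\pm1}$ expanded at $s=0$, one
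has
\begin{align*}
\varphi_i(z)\psi_j(w)&=g_{ij}(\gamma^{-1}z/w)g_{ij}(\gamma z/w)^{-1}\psi_j(w)\varphi_i(z),\\
\varphi_i(z)X_j^\pm(w)&=g_{ij}(\gamma^{\mp1/2}z/w)^{\pm1}X_j^\pm(w)\varphi_i(z),\\
\psi_i(z)X_j^\pm(w)&=g_{ij}(\gamma^{\mp1/2}w/z)^{\mp1}X_j^\pm(w)\psi_i(z),\\
(z-q^{\pm m_{ij}}w)X_i^\pm(z)X_j^\pm(w)&=(q^{\pm m_{ij}}z-w)X_j^\pm(w)X_i^\pm(z),
\end{align*}
\begin{equation}\label{ecomm}
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\Bigl(\delta\bigl(\tfrac{z}{\gamma w}\bigr)\psi_i(\gamma^{1/2}w)
-\delta\bigl(\tfrac{\gamma z}{w}\bigr)\varphi_i(\gamma^{1/2}z)\Bigr),
\end{equation}
together with the Serre relations. (In \cite{L1} the exponents of the fourth
relation carry an extra factor $4$; we use the usual ones.)

Let $W\ne0$ be a restricted module, so that the currents lie in $\E(W)$, and
assume that $\gamma^{1/2}$ acts as a scalar. We call $W$ {\em graded} if it
has a $\Z$-grading for which the currents are homogeneous. Highest weight
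modules are understood to be graded by the affine root lattice, so they are
graded in this sense. Fix any subgroup $\Gamma$ of $\C^\times$ and put
\[
U_W=\{X_i^\pm(\alpha x),\ \varphi_i(\alpha x),\ \psi_i(\alpha x)\mid
\alpha\in\Gamma,\ \text{all }i\},
\]
and $V_W=\gen{U_W}$, $V_W^e=\gen{U_W}_e$. In \cite{L1} the group $\Gamma$ is
generated by $q$ and $\gamma^{1/2}$, while in \cite{L5} it is trivial.

Clear the denominators in the relations, and multiply (\ref{ecomm}) by
$(z-\gamma w)(\gamma z-w)$. This shows that $U_W$ is of trigonometric diagonal
type. Its structure functions lie in the group $G_q$ generated by the
$g_{ij}(\alpha s)$, $\alpha\in\C^\times$.

\begin{lem}\label{lker}
Suppose that some member of $U_W$ has a nonzero kernel $W'$. Then
$\gamma^2=1$. Unless $\g=\mathfrak{sl}_2$ and $q^4=1$, the submodule $W'$ is a
sum of one-dimensional submodules.
\end{lem}

\begin{proof}
The fields $\varphi_i(x)$ and $\psi_i(x)$ have invertible constant terms. So
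$W'$ is the kernel of some $X_i^+(x)$ or $X_i^-(x)$. As $W'$ is a submodule,
(\ref{ecomm}) gives
\[
\gamma^{(k-l)/2}\psi_{i,k+l}=\gamma^{(l-k)/2}\varphi_{i,k+l}
\quad\text{on }W'\qquad(k,l\in\Z).
\]
Hence $\gamma^2=1$, and on $W'$ we have $\psi_i(x)=\varphi_i(x)=\psi_{i0}$ and
$\psi_{i0}^2=1$. Since
$\psi_{i0}^2X_j^\pm(x)\psi_{i0}^{-2}=q^{\pm2m_{ij}}X_j^\pm(x)$, both
$X_j^\pm(x)$ vanish on $W'$ whenever $q^{2m_{ij}}\ne1$.

This applies to each neighbour $j$ of $i$, because then
$m_{ij}=-\max(d_i,d_j)$. For $\mathfrak{sl}_2$ it applies to $j=i$ if
$q^4\ne1$. Repeating the argument along the Dynkin diagram, we find that all
$X_j^\pm(x)$ vanish on $W'$ and that the other currents act as commuting
involutions.
\end{proof}

\begin{thm}\label{taffine}
In each of the following cases, $V_W^e$ is a quantum vertex algebra, $W$ is a
faithful $\phi$-coordinated quasi module for it with $\phi=xe^z$, and
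(\ref{eW}) holds:
\begin{enumerate}
\item[(i)] $\gamma^2\ne1$;
\item[(ii)] $W$ is irreducible;
\item[(iii)] $W$ has no one-dimensional submodule, and $q^4\ne1$ if
$\g=\mathfrak{sl}_2$;
\item[(iv)] $W$ is a highest weight module and $q$ is not a root of unity.
\end{enumerate}
\end{thm}

\begin{proof}
Cases (i)--(iii) follow from Theorem \ref{tdiag} and Lemma \ref{lker}.

In case (iv) we may assume, by (iii), that $W$ has a one-dimensional
submodule. Then some weight vector $w_0\ne0$ is killed by all Chevalley
generators $e_i,f_i$. After twisting by a sign automorphism and shifting the
grading, we may give $w_0$ the weight $0$. The highest weight $\beta$ is then
a nonnegative integral combination of affine simple roots.

The quantum Casimir operator, suitably normalized, commutes with the action on
$W$ and multiplies a singular vector of weight $\mu$ by $q^{(\mu,\mu+2\rho)}$
(see \cite[\S6.1]{Lu}, and \cite{T} for complex $q$ that is not a root of
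unity). Hence $(\beta,\beta)+2(\beta,\rho)=0$. In affine type
$(\beta,\beta)\ge0$, and $(\beta,\rho)>0$ unless $\beta=0$. So $W=\C w_0$, and
(ii) applies.
\end{proof}

\begin{thm}\label{taffinend}
Let $W$ be irreducible and graded.
\begin{enumerate}
\item[(a)] If $q$ is not a root of unity of even order, then $V_W^e$ is a
nondegenerate quantum vertex algebra and $\C((x))V_W$ is a nondegenerate
quantum vertex $\C((t))$-algebra.
\item[(b)] If $q\in\Gamma$ has even order, $\g$ is simply laced of rank at
least $2$, and $\dim W>1$, then the quantum vertex algebra $V_W^e$ is
degenerate.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Every $f\in G_q$ satisfies $f(0)\in q^{\Z}$ and $f(0)f(\infty)=1$, since
the generators do. So a constant in $G_q$ is $\pm1$ and lies in $q^\Z$. By the
hypothesis on $q$ it is $1$. As $W$ is cyclic, it has countable dimension, and
Theorem \ref{tnd} applies.

(b) Since $\psi_i(x)w\in W[x^{-1}]$ for all $w$, we have
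\begin{equation}\label{epsi}
Y^\phi_\E(v,z)\psi_i(\alpha x)=v(\phi(x,z))\psi_i(\alpha x)\qquad(v\in\E(W)).
\end{equation}
Let $q$ have order $2n$. By (\ref{epsi}), the field
$\kappa(x)=\prod_{k=0}^{n-1}\psi_i(q^{2k}x)$ lies in $V_W^e$. Zeros and poles
cancel in the product
\[
\prod_{k=0}^{n-1}g_{ij}(q^{2k}s)=q^{-nm_{ij}}=(-1)^{m_{ij}}.
\]
So $\psi_{i0}^{-n}\kappa(x)$ commutes with all currents. By Schur's lemma its
coefficients are scalars, and by homogeneity it equals $1_W$. Thus
$\kappa(x)=\psi_{i0}^n$ and $\D\kappa=0$.

For a neighbour $j$ of $i$, the field $\kappa$ anticommutes with $X_j^+(x)$,
which is nonzero by Lemma \ref{lker}. So $\kappa$ and $\vac$ are linearly
independent. Yet $Y(\kappa,z_1)Y(\vac,z_2)\vac=Y(\vac,z_1)Y(\kappa,z_2)\vac$.
\end{proof}

We come to the conjecture. In the terminology of \cite[Definition 4.5]{L1},
$W$ is an $S$-quasi $V_W$-module if $S(x_1,x_2)$ is a unitary quantum
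Yang--Baxter operator on $V_W$ with two spectral parameters, and
\[
v(x_2)u(x_1)\approx\sum_if_i(x_1,x_2)u_i(x_1)v_i(x_2)
\]
whenever $S(x_1,x_2)(u\ot v)=\sum_iu_i\ot v_i\ot f_i$.

\begin{thm}\label{tconj}
Let $W$ be graded with $\gamma^2\ne1$, for example the Frenkel--Jing module.
Let $\Gamma$ be countable and contain $\gamma^{1/2}$.
\begin{enumerate}
\item[(a)] $W$ is an $S$-quasi $V_W$-module for some $S(x_1,x_2)$.
\item[(b)] There is more than one such operator. Under the hypotheses of
Theorem \ref{taffinend}(a), any two of them agree modulo the $\C(x)$-linear
relations among the fields in $V_W$.
\item[(c)] The adjoint $V_W$-module is reducible.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Replacing $e^x$ by $x_1/x_2$ in the operator of Theorem \ref{taffine}
gives a unitary quantum Yang--Baxter operator $S^e(x_1,x_2)$ on $V_W^e$. By
(\ref{espan}) and homogeneity, the multiplication map
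$\mu:V_W\ot\C(x)\to\E(W)$ has image $\C(x)V_W^e\cong V_W^e\ot\C(x)$. Let $M$
be the $\C$-span of a $\C(x)$-basis of $\ker\mu$. Splitting $\mu$, we get a
$\C(x)$-linear isomorphism
\[
\Theta(x):(V_W^e\oplus M)\ot\C(x)\to V_W\ot\C(x)
\]
such that $\mu\Theta$ is the identity on $V_W^e$ and zero on $M$.

Define $S^\pm$ to be $S^e$ on $V_W^e\ot V_W^e$, the identity on $V_W^e\ot M$
and $M\ot V_W^e$, and $\pm1$ on $M\ot M$. Both $S^+$ and $S^-$ are unitary
quantum Yang--Baxter operators, and so are their conjugates by
$\Theta(x_1)\ot\Theta(x_2)$. By (\ref{eW}), either conjugate makes $W$ an
$S$-quasi module.

(b) The two operators differ if $M\ne0$. By (\ref{ecomm}), the series
\[
(q_i-q_i^{-1})X_i^+(\gamma x_1)X_i^-(x_2)
-\iota_{x_1,x_2}\Bigl(\frac{x_2\psi_i(\gamma^{1/2}x_2)}{x_1-x_2}
-\frac{x_2\varphi_i(\gamma^{-1/2}x_2)}{\gamma^2x_1-x_2}\Bigr)
\]
is unchanged if the order of the two currents and the direction of expansion
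are both reversed. So it lies in $\E^{(2)}(W)$. As $\gamma^2\ne1$, we obtain
\[
(q_i-q_i^{-1})\,\mathrm{Res}_z\,Y_\E(X_i^+(\gamma x),z)X_i^-(x)
=x\,\psi_i(\gamma^{1/2}x).
\]
Thus $V_W$ contains both $\psi_i(\gamma^{1/2}x)$ and $x\psi_i(\gamma^{1/2}x)$,
and $M\ne0$. For the second assertion, the last part of Theorem \ref{tnd}
shows that the image of $S(x_1,x_2)(u\ot v)$ under $\mu\ot\mu$ is determined
by $u$ and $v$.

(c) By (\ref{epsi}), the map $v(x)\mapsto v(x)\psi_i(x)$ preserves $V_W$. It
commutes with all $Y_\E(u,z)$, directly from their definition. It sends $1_W$
to $\psi_i(x)$, which is not a scalar because $\psi_{i0}$ does not commute
with $X_i^+(x)\ne0$. But $V_W$ has countable dimension, so by Schur's lemma an
irreducible adjoint module would have only scalar endomorphisms.
\end{proof}

Finally, let $\g$ be simply laced, let $q$ be not a root of unity, and let $W$
be the level one module of \cite{FJ}. It is irreducible and graded, with
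$\gamma=q$. Assume $q^{1/2}\in\Gamma$. Let $\widehat V$ be generated under
$Y_\E^e$ by $U_W$ and the fields $\varphi_i(\alpha x)^{-1}$,
$\psi_i(\alpha x)^{-1}$ for $\alpha\in\Gamma$.

The module $W$ is the tensor product of a Heisenberg Fock space and the
twisted group algebra of the root lattice. Let $L$ be the free abelian group
on the set $I$ of symbols $b=(\pm,i,\alpha)$ with $\alpha\in\Gamma$. Put
$\bar b=\pm\alpha_i$, where $\alpha_i$ is the simple root. Up to a nonzero
scalar, $X_i^\pm(\alpha x)$ acts as
\[
e_b(x)=\exp(\eta^-_b(x))\exp(\eta^+_b(x))\,e^{\bar b}\,t_b\,
x^{\bar b+(\bar b,\bar b)/2}.
\]
Here $t_b=\alpha^{\bar b}$, and $\eta^-_b$ and $\eta^+_b$ are linear in the
creation and annihilation operators respectively. Extend $\eta^\pm$ and the
bar additively, and $t$ multiplicatively, to $L$. The same formula then
defines $e_\lambda(x)\ne0$ for every $\lambda\in L$. In this realization
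\begin{equation}\label{ecartan}
\psi_i(x)=e_{(+,i,q^{1/2})+(-,i,q^{-1/2})}(x),\qquad
\varphi_i(x)=e_{(+,i,q^{-1/2})+(-,i,q^{1/2})}(x).
\end{equation}
Put $h_b(x)=\bar b+x\frac{d}{dx}(\eta_b^-(x)+\eta_b^+(x))$, and form the space
\[
\mathcal P=\bigoplus_{\lambda\in L}\C[h_{b,k}\mid b\in I,\ k\ge1]\,e_\lambda .
\]
Let $\omega:\mathcal P\to\E(W)$ substitute $(x\frac{d}{dx})^{k-1}h_b(x)$ for
$h_{b,k}$ and $e_\lambda(x)$ for $e_\lambda$, and take the normally ordered
product.

\begin{thm}\label{tone}
The map $\omega$ is a linear isomorphism from $\mathcal P$ onto $\widehat V$.
The algebra $\widehat V$ is a nondegenerate quantum vertex algebra whose only
two-sided ideals are $0$ and $\widehat V$.
\end{thm}

\begin{proof}
The generators are homogeneous and of trigonometric diagonal type, with
structure functions in $G_q$. So Theorems \ref{tdiag} and \ref{tnd} apply.

Extend $h_{b,k}$ additively to $h_{\lambda,k}$. Wick's formula and Taylor's
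formula give
\begin{equation}\label{ewick}
Y^e_\E(e_{\lambda_1},z_1)\cdots Y^e_\E(e_{\lambda_r},z_r)1_W
=f\cdot\omega\Bigl(\exp\Bigl(\sum_{j,k}h_{\lambda_j,k}\frac{z_j^k}{k!}\Bigr)
e_{\lambda_1+\cdots+\lambda_r}\Bigr)
\end{equation}
with $0\ne f\in\C((z_1))\cdots((z_r))$. In particular, the lowest coefficient
of $Y_\E^e(e_\lambda,z)e_\mu$ is a nonzero multiple of $e_{\lambda+\mu}$.
Together with (\ref{ecartan}), this shows that $\widehat V$ contains every
$e_{\pm b}$, hence every $e_\lambda$. The coefficients of the arguments of
$\omega$ in (\ref{ewick}) span $\mathcal P$. Therefore
$\omega(\mathcal P)=\widehat V$.

Let $c\in I$. By (\ref{ehex2}) and passage to lowest coefficients, $e_\lambda$
is an eigenvector of $\Phi_c(s)$, with eigenvalue multiplicative in $\lambda$.
For $\lambda=\sum\lambda_bb$ the eigenvalue is therefore
$\chi_{\lambda,c}=\prod_bg_{c,b}^{\lambda_b}$. By (\ref{ehex2}) and
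(\ref{ewick}), $\Phi_c(s)\omega=\omega\widetilde\Phi_c(s)$. Here
$\widetilde\Phi_c(s)$ acts on the $\lambda$-component of $\mathcal P$ as
$\chi_{\lambda,c}(s)$ times the translation
\begin{equation}\label{etrans}
h_{b,k}\mapsto h_{b,k}+\bigl(-s\tfrac{d}{ds}\bigr)^k\log g_{c,b}(s).
\end{equation}

We claim that a nonzero subspace of $\mathcal P$ that is stable under all
$\widetilde\Phi_c(s)$ contains some $e_\lambda$. Take $c=(\epsilon,i,1)$ and
$b=(\epsilon',j,\alpha)$. Then $g_{c,b}(s)=g_{ij}(s/\alpha)^{-\epsilon}$ if
$\epsilon=\epsilon'$, and $g_{c,b}=1$ otherwise. View divisors as elements of
the group algebra $\C[\Gamma]$, and put $v=[q]$. The divisor of
$g_{ij}(s/\alpha)$ is $[\alpha](v^{-a_{ij}}-v^{a_{ij}})$. The matrix
$\bigl((v^{a_{ij}}-v^{-a_{ij}})/(v-v^{-1})\bigr)$ has nonzero determinant, as
one sees at $v=1$. Also $\C[\Gamma]$ is free over $\C[v^{\pm1}]$. Hence the
families $(\mathrm{div}\,g_{c,b})_c$, for $b\in I$, are linearly independent
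over $\C$.

It follows that $(\chi_{\lambda,c})_c$ determines $\lambda$, so a stable
subspace is $L$-graded. It is then stable under the logarithms of the
translations (\ref{etrans}). A comparison of poles of highest order shows that
the families $((-s\frac{d}{ds})^k\log g_{c,b})_c$, for $b\in I$ and $k\ge1$,
are linearly independent. So the subspace is stable under every
$\partial/\partial h_{b,k}$, and the claim follows.

The kernel of $\omega$ is stable and contains no $e_\lambda$, so it is zero.
Now let $J\ne\widehat V$ be a two-sided ideal. The lowest coefficient of
$Y^e_\E(e_{-\lambda},z)e_\lambda$ is a nonzero multiple of $1_W$. So $J$
contains no $e_\lambda$, and by weak associativity each $Y^e_\E(e_\lambda,z)$
is injective on $\widehat V/J$. For $u\in J$ and $c\in I$ we have
\[
Y^e_\E(e_c,z)\Phi_c(e^z)u=\Yo(z)(e_c\ot u)\in J((z)).
\]
Lemma \ref{lfree}, applied to $\widehat V/J$, gives $\Phi_c(s)u\in J\ot\C(s)$.
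Thus $\omega^{-1}(J)$ is stable, and the claim shows that $J=0$.
\end{proof}

\end{document}
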